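\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bGL}{\mathbf{GL}}
\newcommand{\bSL}{\mathbf{SL}}
\newcommand{\bSO}{\mathbf{SO}}
\newcommand{\bSp}{\mathbf{Sp}}
\newcommand{\obG}{\overline{\mathbf{G}}}
\newcommand{\obH}{\overline{\mathbf{H}}}
\newcommand{\obT}{\overline{\mathbf{T}}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oP}{\overline{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\sce}{\mathcal{E}}
\newcommand{\scp}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bs}{\backslash}
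\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of the twisted doubling integrals]{A short construction of the twisted doubling integrals for Brylinski-Deligne extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cai's theorem that the twisted doubling integrals exist, and are Eulerian, for Brylinski-Deligne extensions of connected classical groups. The required extension of the large group comes from an amalgamated sum of two Galois modules. The proof uses no Chevalley systems, no liftings of coroots and no classification of the negligible double cosets.
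\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integral representations are a main source of information on automorphic $L$-functions. Most of them depend on a uniqueness property of the cusp form which fails for covering groups. The doubling integrals of Piatetski-Shapiro and Rallis \cite{PSR87} and their twisted version \cite{CFGK19} are exceptions, since they see the cusp form only through its matrix coefficients. Kaplan \cite{Kaplan} carried the twisted integrals over to covers of symplectic groups, and Cai \cite{Cai} to Brylinski-Deligne (BD) extensions of connected classical groups. This paper gives a simpler proof of Cai's result.

\subsection{Main results}

Let $\bG$ be the connected isometry group of a hermitian or skew-hermitian space $W$. Let $\bH$ be that of the sum of $k$ copies of $W$ and $k$ copies of its negative. The doubling homomorphism $\iota:\bG\times\bG\to\bH$ lets the second factor act on one copy and the first factor on all the others. The result of \cite{Cai} has two parts.
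\begin{enumerate}
\item Let $\obG$ be a $\bK_2$-extension of $\bG$ whose quadratic form is a multiple of the sum of squares. Then there is an extension $\obH$ of $\bH$ and a compatible lift $\obG\times\obG\to\obH$ of $\iota$ (\cite{Cai} Theorem 8.3 and Lemma 8.4).
\item The resulting global integral unfolds to an Euler product (\cite{Cai} Theorem 9.5 and Section 9.6).
\end{enumerate}
We prove (1) as Theorem \ref{thm:cover}, and (2) as Theorem \ref{thm:identity} and Corollary \ref{cor:euler}. The generality is that of \cite{Cai}, including inner forms and unitary groups over division algebras. The condition on the quadratic form is discussed in Remark \ref{rem:Q}.

\subsection{The extension of the large group}

The longest argument in \cite{Cai} is the proof of (1). It treats four families of groups separately. It prescribes the third BD invariant on canonical liftings of coroots, and then establishes Galois equivariance. For orthogonal groups this requires formulas for the action of the Weyl group on these liftings, and a study of the Galois action on a Chevalley system.

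These verifications arise because $\obH$ is prescribed on two copies of $\bG$ at once. We prescribe it on \emph{one} copy. Unless $\bG$ is a form of $\bSO_2$, that copy has the same algebraic fundamental group as $\bH$. The BD data of $\obH$ are then given by an amalgamated sum, which is Galois equivariant by construction. The other copies are conjugate to the first over $F(\sqrt{-1})$, and the commutator formula for tori shows that the resulting isomorphisms of extensions descend to $F$.

The role of the fundamental group is implicit in \cite{BD01}, and it is explicit in Zhao's classification of \'etale metaplectic covers \cite{Zhao}. The fact that orthogonal factors commute in an extension (Lemma \ref{lem:commute}) appears in \cite{Cai} Section 3, and in the form used here in Li \cite{Li} Section 3.

\subsection{The unfolding}

For (2) we keep the strategy of \cite{PSR87,CFGK19,Cai21}. In particular, the vanishing criterion in Lemma \ref{lem:vanishing} and the Fourier expansion in Lemma \ref{lem:invariance} come from \cite{Cai21} Section 2. The simplification lies in the treatment of orbits. We split the relevant flag by a grading, and sum over graded Lagrangians. We then collect the terms according to the intersection of the Lagrangian with one copy of $W$. This removes the need to know the number of negligible orbits, their representatives or their stabilizers.

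No result of \cite{Cai} or \cite{Cai21} is assumed. We rely on the results of Brylinski and Deligne recalled in Section \ref{sec:BD}, and on standard facts about reductive groups and automorphic forms. As in \cite{Cai}, a representation of type $(k,m)_D$ is part of the input, and we do not address its existence.

\subsection{Structure of this paper}

Sections \ref{sec:BD}--\ref{sec:degenerate} contain preliminaries. Section \ref{sec:cover} states the existence theorem for $\obH$, and Section \ref{sec:integrals} treats the global integral. The existence theorem is proved in Section \ref{sec:proof}, which is independent of Sections \ref{sec:degenerate} and \ref{sec:integrals}.

\subsection{Notation}
\begin{itemize}
\item $F$ is a field of characteristic $0$ with separable closure $F_s$, and $\Gamma=\Gal(F_s/F)$.
\item If $F$ is a number field, $\ba$ is its ring of adeles, $\psi$ is a nontrivial character of $F\bs\ba$, and $[J]=J(F)\bs J(\ba)$. For unipotent $J$ we give $[J]$ volume $1$.
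\item Linear maps act on the right. We drop the boldface when taking points.
\item $G^\diamondsuit$ is the diagonal subgroup of $G\times G$.
\end{itemize}

\section{Brylinski-Deligne extensions}\label{sec:BD}

\subsection{The classification}

Let $\bG$ be a connected reductive $F$-group with a maximal $F$-torus $\bT$. Let $Y$ be the cocharacter lattice of $\bT$ over $F_s$, and $Y^{sc}$ the coroot lattice. An \emph{extension of $\bG$} means a central extension by $\bK_2$ on the big Zariski site of $F$. An \emph{extension of $Y$} means a central extension by $F_s^\times$ with a compatible continuous action of $\Gamma$. An extension $\obG$ of $\bG$ has three invariants.
\begin{enumerate}
\item The first is a quadratic form $Q:Y\to\bZ$, invariant under $\Gamma$ and the Weyl group. Put $B_Q(y,y')=Q(y+y')-Q(y)-Q(y')$. Over any field splitting $\bT$, commutators in $\obT$ are given by
\begin{equation}\label{eq:comm}
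[\,y(a),y'(a')\,]=\{a,a'\}^{B_Q(y,y')}
\end{equation}
(\cite{BD01} Proposition 3.13), and this determines $Q$.
\item The second is an extension $\sce$ of $Y$ with commutator $(-1)^{B_Q}$. It is the pullback of $\obT(F_s(\!(t)\!))$ along $y\mapsto y(t)$, pushed out by the tame symbol.
\item For a simply connected group, every invariant form comes from an extension, which is unique up to unique isomorphism. Let $\obG^{sc}$ be the extension with form $Q|_{Y^{sc}}$ of the simply connected cover of the derived group, and let $\sce^{sc}$ be its second invariant. The third invariant is the map $f:\sce^{sc}\to\sce$ induced by the unique morphism $\obG^{sc}\to\obG$. It lies over $Y^{sc}\subset Y$ and is the identity on $F_s^\times$.
\end{enumerate}

\begin{Thm}[\cite{BD01} Theorem 7.2; see also \cite{Weissman16} Theorem 2.2]\label{thm:BD}
The functor $\obG\mapsto(Q,\sce,f)$ is an equivalence onto the category of all such triples. Here a morphism between triples with the same $Q$ is an isomorphism of extensions of $Y$ compatible with $f$, and there are no other morphisms. The equivalence respects Baer sums and finite base change, and morphisms of extensions satisfy Galois descent.
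\end{Thm}

\subsection{Pullback}\label{sec:pullback}

Let $j:\bG\to\bH$ be a homomorphism of connected reductive groups with $j(\bT)\subset\bT_H$. Let $\obH$ have invariants $(Q_H,\sce_H,f_H)$. By (1) and (2), the first two invariants of $j^*\obH$ are the pullbacks of $Q_H$ and $\sce_H$ to $Y$. By the uniqueness in (3), $j$ lifts uniquely to $\obG^{sc}\to\obH^{sc}$, and the two resulting maps $\obG^{sc}\to\obH$ agree. Hence there is a map
\[
j^{sc}:\sce^{sc}\to\sce_H^{sc},
\]
depending only on $j$ and $Q_H$, and the third invariant of $j^*\obH$ is induced by $f_H\circ j^{sc}$.

Since $\obH$ is a central extension, $\bH$ acts on it by conjugation. In particular, conjugating $\bT_H$ to another maximal torus over $F_s$ preserves the quadratic form.

\subsection{Adelic covers}\label{sec:adelic}

Let $F$ be a number field containing all $n$-th roots of unity. Pushing out $\obG(F_v)$ by the $n$-th Hilbert symbol gives a cover $\oG_v$ of $G(F_v)$. The local covers glue to a central extension $\oG(\ba)$ of $G(\ba)$ by $\mu_n$, canonically split over $G(F)$ (\cite{BD01} Section 10). We fix an embedding $\epsilon:\mu_n\to\bc^\times$.

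The cover splits uniquely over the adelic points of a unipotent $F$-subgroup (\cite{MW95} Appendix I). Adelic and rational points of unipotent groups form divisible groups, so these splittings are compatible with conjugation, with homomorphisms of covers and with the rational splitting. We use all of these splittings without comment.

\section{Doubling variables}\label{sec:variables}

\subsection{Classical groups}

Let $C$ be $F$ or a quadratic \'etale $F$-algebra. Let $D$ be an Azumaya $C$-algebra with an involution whose fixed field in $C$ is $F$. If $F$ is a number field, we take $D$ to be a division algebra. For an endomorphism of a free $D$-module, $\tr$ denotes the reduced trace followed by $\tr_{C/F}$.

Let $W$ be a free left $D$-module of rank $m$ with a non-degenerate hermitian or skew-hermitian form. Let $\bG$ be the identity component of its isometry group, and assume $\bG\neq1$. Over $F_s$ it becomes a symplectic, special orthogonal or general linear group. In the standard coordinates $Y=\bZ^\ell$, the coroot lattice is
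\begin{equation}\label{eq:coroots}
Y^{sc}=
\begin{cases}
Y & \text{for }\bSp_{2\ell},\\
\{y:\sum y_i\text{ is even}\} & \text{for }\bSO_r,\ r\geq3,\\
\{y:\sum y_i=0\} & \text{for }\bGL_\ell\text{ and }\bSO_2.
\end{cases}
\end{equation}
Put
\begin{equation}\label{eq:q}
q(y)=\tfrac12\tr\big(dy(1)^2\big)=\textstyle\sum_i y_i^2 .
\end{equation}
The first expression shows that $q$ is invariant under $\Gamma$ and the Weyl group, and that it is additive over orthogonal sums of spaces.

\subsection{Doubling homomorphism}

Fix $k\geq1$. Let
\[
V=\bigoplus_{i=1}^k(W_{i,+}\oplus W_{i,-})
\]
be an orthogonal sum in which $W_{i,\pm}$ is $W$ with its form multiplied by $\pm1$. We write $W_\pm=W_{1,\pm}$. Let $\bH$ be the identity component of the isometry group of $V$, and $q_H$ its form \eqref{eq:q}. The summands give embeddings $j_1,\dots,j_{2k}:\bG\to\bH$, numbered so that $j_1$ acts on $W_-$. The doubling homomorphism is
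\[
\iota(g_1,g_2)=j_1(g_2)\,j_2(g_1)\cdots j_{2k}(g_1).
\]

Let $W_i^\Delta=\{(x,x)\}$ and $W_i^\nabla=\{(x,-x)\}$ in $W_{i,+}\oplus W_{i,-}$. Then $L^\Delta=\bigoplus W_i^\Delta$ and $L^\nabla=\bigoplus W_i^\nabla$ are complementary Lagrangians. For a Lagrangian $L$, let $P_L$ be its stabilizer in $\bH$ and $U_L$ the unipotent radical of $P_L$, so that $P_L/U_L=\GL_D(L)$. Put $P=P_{L^\Delta}$ and $M=P\cap P_{L^\nabla}\simeq\GL_D(L^\Delta)$.

\subsection{The grading}

We grade $V$ by
\[
V_0=W_+\oplus W_-,\qquad V_{-i}=W_{i+1}^\nabla,\qquad V_i=W_{i+1}^\Delta\qquad(1\leq i\leq k-1).
\]
The spaces $V_i$ and $V_{i'}$ are orthogonal unless $i+i'=0$. So the grading comes from a cocharacter $\lambda$ of $\bH$, and the Lie algebra $\fh$ is graded as well. Put $\fn=\fh_{<0}$ and $N=\exp\fn$. Then $Z_{\bH}(\lambda)N$ is a parabolic subgroup with unipotent radical $N$.

Define an endomorphism $A'$ of $V$ of degree $1$ as follows. It is zero on $V_{\geq0}$. It sends $(x,-x)\in V_{-1}$ to $(2x,0)\in V_0$, and for $i\geq2$ it sends $(x,-x)\in V_{-i}$ to $(x,-x)\in V_{-i+1}$. Let $A=A'-A'^*\in\fh_1$, where $*$ denotes the adjoint. Then $A$ kills $W_-$ and induces isomorphisms
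\begin{equation}\label{eq:chain}
V_{1-k}\to\cdots\to V_{-1}\to W_+\to V_1\to\cdots\to V_{k-1}.
\end{equation}
The group $\iota(\bG\times\bG)$ preserves the grading and commutes with $A$. Over a number field, we define a character of $[N]$ by
\begin{equation}\label{eq:psiN}
\psi_N(u)=\psi\big(\tr((u-1)A')\big)=\psi\big(\tfrac12\tr(\eta A)\big),\qquad u=\exp\eta.
\end{equation}
In the notation of \cite{Cai}, $(\bH,N,\psi_N)$ is $(\bG^{\square,k},\mathbf{N}^\bullet_{\mathcal W,k},\psi^\bullet_{\mathcal W,k})$.

\section{Degenerate representations}\label{sec:degenerate}

Let $F$ be a number field and $L$ a $D$-space of dimension $km$. Consider a flag $0=L^0\subset\cdots\subset L^r=L$ together with $D$-linear maps
\[
B_i:L^i/L^{i-1}\to L^{i+1}/L^i\qquad(1\leq i<r).
\]
Let $N'$ be the unipotent radical of the stabilizer of the flag. For $u\in N'$, the map $u-1$ induces maps $u_i:L^{i+1}/L^i\to L^i/L^{i-1}$. The Fourier coefficient attached to these data, of an automorphic form $\varphi$ on a cover of $\GL_D(L)(\ba)$, is
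\[
\int\limits_{[N']}\varphi(ug)\,\psi\Big(\sum_i\tr(u_iB_i)\Big)\ du.
\]
Repetitions in the flag are harmless. We say that the data lie \emph{in the orbit $(k^m)_D$} if $r=k$ and all the $B_i$ are isomorphisms. We call the data \emph{higher} if some composite of $k$ consecutive maps $B_i$ is nonzero.

\begin{Def}[\cite{Cai} Section 6.2]\label{def:type}
An irreducible automorphic representation $\theta$ of the cover is \emph{of type $(k,m)_D$} if the following conditions hold.
\begin{enumerate}
\item Its coefficient for data in the orbit $(k^m)_D$ is nonzero.
\item Its coefficients for higher data vanish.
\item At every place, the space of equivariant functionals on $\theta_v$ has dimension one for data in the orbit $(k^m)_D$, and dimension zero for higher data.
\end{enumerate}
\end{Def}

At Archimedean places we use smooth vectors and continuous functionals. As for Whittaker functionals, (3) implies that the global functional in (1) is unique up to a scalar and is a product of local functionals.

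\section{The doubling homomorphism for covering groups}\label{sec:cover}

The proof of the following theorem is deferred to Section \ref{sec:proof}.

\begin{Thm}\label{thm:cover}
Let $\obG$ be an extension of $\bG$ with $Q=pq$ for some $p\in\bZ$. For every $k\geq1$ there are an extension $\obH$ of $\bH$ and a homomorphism
\[
\iota:\obG\times\obG\to\obH
\]
which lifts the doubling homomorphism and induces $(x,y)\mapsto x^{2k-1}y$ on $\bK_2\times\bK_2$.

In other words, $\obH$ restricts to $\obG$ on $\iota(1\times\bG)$, it restricts to the pushout of $\obG$ by $x\mapsto x^{2k-1}$ on $\iota(\bG\times1)$, and the two restrictions commute.
\end{Thm}

\begin{Rem}\label{rem:Q}
Weyl invariance forces $Q\in\bZ q$ for all forms of symplectic and special orthogonal groups other than $\bSO_4$. For unitary groups, the condition $Q\in\bZ q$ is the decomposability assumed in \cite{Cai}.

For forms of $\bSO_4$, the condition says that $Q$ takes the same value on all coroots. This is used tacitly in \cite{Cai} Section 10, and it cannot be dropped. Indeed, the split $\bSO_4$ has extensions with $Q=pq+by_1y_2$ for every $b$, whereas every invariant form for $\bSO_{8k}$ is a multiple of $q_H$. The exceptional behavior of $\bSO_4$ is also observed in \cite{Li}.
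\end{Rem}

Now let $F$ be a number field containing all $n$-th roots of unity, and assume
\begin{equation}\label{eq:n}
n\mid 2k.
\end{equation}
Our $k$ is the integer $kn_Q$ of \cite{Cai}. There $n_Q$ is taken to be $n$ or $n/2$, so \eqref{eq:n} holds.

Taking $F_v$-points in Theorem \ref{thm:cover} and applying the Hilbert symbol, we obtain homomorphisms $\oG_v\times\oG_v\to\oH_v$. They respect the integral splittings for almost all $v$, because $\iota$ is defined over a ring of $S$-integers. So they glue to
\begin{equation}\label{eq:adelic}
\iota:\oG(\ba)\times\oG(\ba)\to\oH(\ba),\qquad \iota(\zeta_1,\zeta_2)=\zeta_1^{-1}\zeta_2\quad(\zeta_1,\zeta_2\in\mu_n).
\end{equation}
This map respects the rational splittings, because these are defined by lifting to $\obG(F)$ and $\obH(F)$. For $g\in G(\ba)$, the element $\iota(\tilde g,\tilde g)$ does not depend on the lift $\tilde g$ of $g$. We denote it by $\iota(g,g)$.

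\section{The twisted doubling integrals}\label{sec:integrals}

We keep the setting of \eqref{eq:adelic}. Let $\pi\subset L^2(G(F)\bs\oG(\ba))$ be an irreducible $\epsilon$-genuine cuspidal representation. Let $\xi_1\in\pi$ and $\xi_2\in\pi^\vee=\overline\pi$ be cusp forms, and put
\[
\scp(\xi_1\boxtimes\xi_2)=\int\limits_{[G]}\xi_1(g)\xi_2(g)\ dg.
\]
The existence of $\pi$ rules out the split $\bSO_2$. Thus $\bG$ has anisotropic center and no nontrivial rational characters. In particular, all modular characters that occur below are trivial on $G(\ba)$.

\subsection{Eisenstein series}

Let $\theta$ be an irreducible unitary $\epsilon$-genuine automorphic representation of $\oM(\ba)$ of type $(k,m)_D$. Let $\nu$ be the absolute value of the reduced norm on $M(\ba)$. Let $\phi=\phi^{(s)}$ be a holomorphic section of $\Ind_{\oP(\ba)}^{\oH(\ba)}(\theta\cdot\nu^s)$, viewed as a complex-valued function by evaluating at the identity of $\oM(\ba)$.

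Let $\Omega$ be the $H(F)$-orbit of $L^\Delta$. For $L=L^\Delta\gamma\in\Omega$, put $\phi_L(h)=\phi(\gamma h)$. The Eisenstein series is
\[
E(h)=\sum_{L\in\Omega}\phi_L(h).
\]
We take $\Re s\gg0$, so that $\sum_L|\phi_L|$ converges and has moderate growth (\cite{MW95} II.1.5). Cusp forms decrease rapidly and $[N]$ is compact. Hence Fubini's theorem justifies all the rearrangements below.

The function $\phi_L$ is left invariant under $P_L(F)U_L(\ba)$. For fixed $h$, the function $g\mapsto\phi_L(gh)$ on $\oP_L(\ba)$ descends to a function $\varphi_{L,h}$ on a cover of $\GL_D(L)(\ba)$. Up to a power of $\nu$, it is a form in $\theta$ transported by $\gamma$.

\subsection{The Fourier coefficient}

\begin{Lem}\label{lem:graded}
Every $N(F)$-orbit in $\Omega$ contains exactly one graded Lagrangian.
\end{Lem}

\begin{proof}
Since $L^\Delta$ is graded, $\lambda$ takes values in a maximal split torus $T_0$ of $P$. Both $P$ and $Z_{\bH}(\lambda)N$ are parabolic subgroups containing $T_0$. By the Bruhat decomposition (\cite{Borel} 21.15), every $L\in\Omega$ has the form $L^\Delta wzu$, where $w\in H(F)$ normalizes $T_0$, $z\in H(F)$ centralizes $\lambda$, and $u\in N(F)$. The space $L^\Delta wz$ is stable under $\lambda$, so it is graded. Uniqueness holds because $N$ acts trivially on the graded space associated with the filtration $(V_{\leq i})$.
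\end{proof}

For a graded $L=\bigoplus L_i\in\Omega$, put $N_L=N\cap P_L$ and
\[
J_L(h)=\int\limits_{[N_L]}\phi_L(uh)\psi_N(u)\ du,\qquad
I_L(h)=\int\limits_{N_L(\ba)\bs N(\ba)}J_L(uh)\psi_N(u)\ du.
\]
By Lemma \ref{lem:graded},
\begin{equation}\label{eq:FC}
\int\limits_{[N]}E(uh)\psi_N(u)\ du=\sum_{L\in\Omega\text{ graded}}I_L(h).
\end{equation}

\begin{Lem}\label{lem:vanishing}
Let $L\in\Omega$ be graded. Then $J_L=0$ unless $L=L_0\oplus V_{>0}$. In that case, $J_L(h)$ is the value at $1$ of the Fourier coefficient of $\varphi_{L,h}$ attached to the flag $(L_{\leq i})$ and the maps induced by $A$.
\end{Lem}

\begin{proof}
The Lie algebras $\fp_L$ and $\fu_L$ are graded. They are each other's orthogonal complements for the non-degenerate invariant form $\tr(\eta\eta')$ on $\fh$. Since $A$ has degree $1$, it is orthogonal to $\fh_{\geq0}$. So if $A\notin\fp_L$, then $A$ is not orthogonal to $\fn\cap\fu_L$. By \eqref{eq:psiN}, $\psi_N$ is then nontrivial on $(N\cap U_L)(\ba)$, and $J_L=0$.

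Suppose that $A\in\fp_L$; this holds in particular if $L=L_0\oplus V_{>0}$. The surjection $\fp_L\to\End_D(L)$ preserves degrees. Hence $N_L$ maps onto the unipotent group $N'$ of the flag $(L_{\leq i})$. For $\eta\in\fp_L$ we have $\frac12\tr(\eta A)=\tr(\eta A|_L)$, because $V/L$ is dual to $L$. Therefore $J_L(h)$ is the Fourier coefficient described in the statement.

By Definition \ref{def:type} (2), this coefficient vanishes unless $A^k$ kills $L$. By \eqref{eq:chain}, $A^k$ is injective on $V_{<0}$. So $J_L\neq0$ forces $L\subset V_{\geq0}$, and then $L=L^\perp\supset V_{>0}$.
\end{proof}

For a totally isotropic subspace $X$ of $W_-$, let $G_X$ be its stabilizer in $\bG$. This is a parabolic subgroup. It is proper if $X\neq0$, since $\bG$ has anisotropic center. Its unipotent radical $R_X$ acts trivially on $X$ and on $X^\perp/X$, where $X^\perp$ is taken in $W_-$.

\begin{Lem}\label{lem:invariance}
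Let $L=L_0\oplus V_{>0}\in\Omega$ and $X=L\cap W_-$. Then $I_L(\iota(1,r)h)=I_L(h)$ for all $r\in R_X(\ba)$.
\end{Lem}

\begin{proof}
Let $S=1+\Hom_D(L_0/X,X)\subset\GL_D(L)$, acting trivially on $V_{>0}$. Since $L_0\subset W_+\oplus X^\perp$, the group $\iota(1\times R_X)$ stabilizes $L$ and acts on it through $S$. It normalizes $N$ and $N_L$, and preserves $\psi_N$ and the measures. So it suffices to prove the invariance of $J_L$.

Let $c$ be the Fourier coefficient of $\varphi_{L,h}$ in Lemma \ref{lem:vanishing}, restricted to $S(\ba)$. We must show that $c$ is constant. The group $S$ normalizes $N'$. It commutes with $A|_L$, because $XA=0$ and $LA\subset V_{>0}$. Hence $c$ is a function on the compact abelian group $[S]$, whose characters are indexed by $B\in\Hom_D(X,L_0/X)$.

The group $N'S$ is the unipotent group of the flag
\[
0\subset X\subset L_0\subset L_{\leq1}\subset\cdots\subset L.
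\]
The $B$-th Fourier coefficient of $c$ is thus the coefficient of $\varphi_{L,h}$ attached to this flag and the $k$ maps
\[
X\xrightarrow{B}L_0/X\xrightarrow{A}V_1\xrightarrow{A}\cdots\xrightarrow{A}V_{k-1}.
\]
By \eqref{eq:chain}, all of these maps after the first are injective. If $B\neq0$, the data are therefore higher and the coefficient vanishes.
\end{proof}

\subsection{The global integral}

For $L=L^\Delta$, the data of Lemma \ref{lem:vanishing} lie in the orbit $(k^m)_D$. The elements $\iota(g,g)\in\oM(\ba)$ stabilize these data. By Definition \ref{def:type}, they act on the corresponding functional through a character $\chi_\theta$ of $G(\ba)$. Writing $f^{(s)}=J_{L^\Delta}$, we get
\begin{equation}\label{eq:chi}
f^{(s)}(\iota(g,g)h)=\chi_\theta(g)f^{(s)}(h).
\end{equation}
The character $\chi_\theta$ is trivial on $G(F)$, and it is unitary because $[G]$ has finite volume. It is also trivial on each $R_X(\ba)$, since every element of $R_X(F_v)$ has conjugates tending to $1$.

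The twisted doubling integral is
\[
Z(\xi_1\boxtimes\xi_2,\phi^{(s)})=\int\limits_{[G\times G]}\chi_\theta(g_2)^{-1}\xi_1(g_1)\xi_2(g_2)\int\limits_{[N]}E(u\,\iota(g_1,g_2))\psi_N(u)\ du\ dg_1\ dg_2.
\]
By \eqref{eq:adelic}, the integrand does not depend on the lifts of $g_1$ and $g_2$. This is the integral of \cite{Cai}, where it is written over the covers with a factor $1/n^2$, and where $\chi_\theta(g)$ is written $\chi_\theta(\nu(g))$.

\subsection{Main global identity}

\begin{Thm}\label{thm:identity}
For $\Re s\gg0$, $Z(\xi_1\boxtimes\xi_2,\phi^{(s)})$ is equal to the absolutely convergent integral
\[
\int\limits_{G^\diamondsuit(F)\bs(G\times G)(\ba)}\chi_\theta(g_2)^{-1}\xi_1(g_1)\xi_2(g_2)\int\limits_{(N\cap P)(F)\bs N(\ba)}\phi^{(s)}(u\,\iota(g_1,g_2))\psi_N(u)\ du\ dg_1\ dg_2.
\]
\end{Thm}

\begin{proof}
For a totally isotropic $X\subset W_-$, let $E_X$ be the sum of the $I_L$ over all $L=L_0\oplus V_{>0}\in\Omega$ with $L\cap W_-=X$. By Lemma \ref{lem:vanishing}, \eqref{eq:FC} equals $\sum_XE_X(h)$. The group $\iota(1\times G(F))$ preserves the grading and $\psi_N$, so
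\[
I_{L\iota(1,\gamma)}(h)=I_L(\iota(1,\gamma)h),\qquad E_{X\gamma}(h)=E_X(\iota(1,\gamma)h)\qquad(\gamma\in G(F)).
\]
The $G(F)$-orbit of $X$ therefore contributes
\[
\int\limits_{G_X(F)\bs G(\ba)}\chi_\theta(g_2)^{-1}\xi_2(g_2)\,E_X(\iota(g_1,g_2))\ dg_2
\]
to the integral over $g_2$. By Lemma \ref{lem:invariance}, this contains $\int_{[R_X]}\xi_2(rg_2)\,dr$ as an inner integral. If $X\neq0$, it vanishes by cuspidality.

If $X=0$, then $L_0$ is the graph $\{(x,x\gamma)\}$ of an isometry $\gamma$ of $W$. Thus $L=L^\Delta\iota(1,\gamma)$, where $\iota$ is extended to the full isometry groups. The stabilizer of $L^\Delta$ in the full isometry group of $V$ is connected. So $L\in\Omega$ if and only if $\iota(1,\gamma)\in H(F)$. This is equivalent to $\gamma\in G(F)$: in the orthogonal cases both conditions say that $\gamma$ has reduced norm $1$, and in the other cases both are automatic. Hence
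\[
E_0(h)=\sum_{\gamma\in G(F)}I_{L^\Delta}(\iota(1,\gamma)h).
\]
Since $1\times G(F)$ is a set of representatives for $G^\diamondsuit(F)\bs(G\times G)(F)$, the theorem follows.
\end{proof}

\subsection{Euler product}

Put $N^\circ=N\cap U_{L^\nabla}$. Suppose that $\xi_1$, $\xi_2$ and $\phi^{(s)}$ are factorizable. Then $f^{(s)}=\prod_vf_v^{(s)}$ by Definition \ref{def:type} (3), and $\scp=\prod_v\scp_v$ by Schur's lemma.

\begin{Cor}\label{cor:euler}
For $\Re s\gg0$,
\[
Z(\xi_1\boxtimes\xi_2,\phi^{(s)})=\prod_v\ \int\limits_{G(F_v)}\scp_v(\pi_v(g)\xi_{1,v}\boxtimes\xi_{2,v})\int\limits_{N^\circ(F_v)}f_v^{(s)}(u\,\iota(g,1))\psi_N(u)\ du\ dg.
\]
\end{Cor}

\begin{proof}
The decomposition $\fh=\fp\oplus\fu_{L^\nabla}$ is graded, so multiplication $(N\cap P)\times N^\circ\to N$ is an isomorphism of varieties. The inner integral in Theorem \ref{thm:identity} is therefore the value at $h=\iota(g_1,g_2)$ of
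\[
I_{L^\Delta}(h)=\int\limits_{N^\circ(\ba)}f^{(s)}(uh)\psi_N(u)\ du.
\]
The element $\iota(g,g)$ normalizes $N^\circ$ and fixes $\psi_N$, so $I_{L^\Delta}$ also satisfies \eqref{eq:chi}. Substituting $g_1=g_2g$ gives
\[
Z(\xi_1\boxtimes\xi_2,\phi^{(s)})=\int\limits_{G(\ba)}\scp(\pi(g)\xi_1\boxtimes\xi_2)\int\limits_{N^\circ(\ba)}f^{(s)}(u\,\iota(g,1))\psi_N(u)\ du\ dg.
\]
This integral converges absolutely and its integrand is factorizable.
\end{proof}

\section{BD data of the large group}\label{sec:proof}

We now prove Theorem \ref{thm:cover}. Let $(pq,\sce,f)$ be the invariants of $\obG$. Choose a maximal $F$-torus $\bT_H$ of $\bH$ containing all the $j_i(\bT)$, and let $Y_H$ be its cocharacter lattice. The bilinear forms of $pq$ and $pq_H$ are $2p\sum y_iy_i'$. They take even values, so all the extensions of lattices attached to these forms are commutative. They are thus simply $\Gamma$-modules.

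\subsection{Extending from one copy}

\begin{Lem}\label{lem:glue}
There is an extension $\obH$ of $\bH$ with quadratic form $pq_H$ such that $j_1^*\obH\simeq\obG$.
\end{Lem}

\begin{proof}
View $Y$ as a coordinate sublattice of $Y_H$ via $j_1$, and put $Y'=Y\cap Y_H^{sc}$. By \eqref{eq:coroots},
\[
Y+Y_H^{sc}=Y_H,\qquad
Y'=\begin{cases}2Y&\text{if $\bG$ is a form of $\bSO_2$},\\ Y^{sc}&\text{otherwise}.\end{cases}
\]
Here, as elsewhere, the type of $\bG$ refers to the type of $W$; a unitary group of rank one falls under the second case.

Let $\sce_H^{sc}$ be the extension of $Y_H^{sc}$ attached to $pq_H$, and let $\sce'$ be its part above $Y'$. We claim that there is a morphism of extensions $f':\sce'\to\sce$ over $Y'\subset Y$ with $f'\circ j_1^{sc}=f$. If $Y'=Y^{sc}$, this is clear, because $j_1^{sc}:\sce^{sc}\to\sce'$ is an isomorphism.

Suppose that $\bG$ is a form of $\bSO_2$. Then $Y^{sc}=0$, so it suffices to show that $\sce|_{2Y}$ and $\sce'$ both split. Extensions of $Y$ are classified by $H^1(\Gamma,\Hom(Y,F_s^\times))$. Since $\bT$ splits over a field of degree at most $2$, Hilbert's Theorem 90 shows that this group is killed by $2$. Hence every extension of $Y$ splits over $2Y$, and it remains to see that $\sce'$ is the restriction of an extension of $Y$. The simply connected group $\bSL_D(V)$ has an extension with form $\frac p2\tr(dy(1)^2)$. Its restriction to $\bH$ has invariants $(pq_H,\sce_0,f_0)$, and $f_0$ identifies $\sce'$ with the restriction of $\sce_0|_Y$ to $2Y$. This proves the claim.

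Now form the amalgamated sum of $\Gamma$-modules
\[
\sce_H=(\sce\times\sce_H^{sc})\big/\{(f'(x),x^{-1}):x\in\sce'\}.
\]
It is an extension of $(Y\oplus Y_H^{sc})/Y'=Y_H$ by $F_s^\times$. Let $f_H:\sce_H^{sc}\to\sce_H$ be the map given by the second factor. By Theorem \ref{thm:BD}, the triple $(pq_H,\sce_H,f_H)$ defines an extension $\obH$. The first factor identifies $\sce$ with $\sce_H|_Y$, and under this identification $f_H\circ j_1^{sc}=f'\circ j_1^{sc}=f$. By Section \ref{sec:pullback}, $j_1^*\obH\simeq\obG$.
\end{proof}

\subsection{The other copies}

\begin{Lem}\label{lem:conjugate}
For every $i$, we have $j_i^*\obH\simeq j_1^*\obH$ over $F$.
\end{Lem}

\begin{proof}
Let $i\neq1$. The forms on the first and the $i$-th copies of $W$ differ by a sign $e$. Choose $c\in F_s$ with $c^2=e$. Let $w$ act on the sum of these two copies by
\[
(x,y)\mapsto(-cy,\,c^{-1}x),
\]
and trivially on the other copies. This is an isometry of reduced norm $1$, so $w\in H(F(c))$. It conjugates $j_1$ to $j_i$. Conjugation by $w$ on $\obH$ therefore gives an isomorphism
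\[
\alpha:j_1^*\obH\to j_i^*\obH
\]
over $F(c)$. The element $z=w^2\in H(F)$ is $-1$ on the two copies and $1$ on the others, so it centralizes $j_1(\bG)$. Every Galois conjugate of $w$ is $w$ or $wz$. By Galois descent, $\alpha$ is defined over $F$ provided that conjugation by $z$ is trivial on $j_1^*\obH$.

The element $z$ is semisimple and lies in the connected reductive group $Z_{\bH}(j_1(\bT))$. So some maximal torus of $\bH$ over $F_s$ contains both $z$ and $j_1(\bT)$. Since $z^2=1$, we have $z=y_0(-1)$ for a cocharacter $y_0$ of this torus. The bilinear form $B$ of $\obH$ on this torus is even, so \eqref{eq:comm} gives
\[
[\,z,y(t)\,]=\{-1,t\}^{B(y_0,y)}=1\qquad(y\in Y).
\]
Thus $z$ acts trivially on the second invariant of $j_1^*\obH$. By Theorem \ref{thm:BD}, it acts trivially on $j_1^*\obH$.
\end{proof}

\subsection{Commutativity}

\begin{Lem}\label{lem:commute}
The extensions $j_i^*\obH$ commute with one another in $\obH$.
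\end{Lem}

\begin{proof}
We compare two extensions of $\bG^{2k}$: the pullback of $\obH$ along $\prod_ij_i$, and the Baer sum of the pullbacks of the $j_i^*\obH$ along the projections. The factors commute in the second, so it suffices to show that the two are isomorphic.

Both have quadratic form $\bigoplus pq$, and they have the same restriction to each factor. A commutative extension of $Y^{2k}$ is the sum of its restrictions to the factors, amalgamated along $F_s^\times$. So the identifications on the factors extend to an isomorphism of second invariants. This isomorphism respects the third invariants, since it does so on each factor and the factors generate. Now apply Theorem \ref{thm:BD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Take $\obH$ as in Lemma \ref{lem:glue}. By Lemma \ref{lem:conjugate}, each $j_i$ lifts to a homomorphism $\tilde\jmath_i:\obG\to\obH$ which is the identity on $\bK_2$. By Lemma \ref{lem:commute}, these lifts commute. Hence
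\[
\iota(g_1,g_2)=\tilde\jmath_1(g_2)\,\tilde\jmath_2(g_1)\cdots\tilde\jmath_{2k}(g_1)
\]
is a homomorphism with the required properties.
\end{proof}

\end{document}
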